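\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\car}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title[The exact rate in Donsker's theorem]
{The exact rate in Donsker's theorem for the Wasserstein-1 distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1/p<\eta<1/2$, we show that the Wasserstein-1 distance in the
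fractional Sobolev space $W_{\eta,p}$ between a random walk with $m$ steps
in $\R^d$ and the Brownian motion is equivalent to $\kappa\,m^{-1/2+\eta}$.
The constant $\kappa>0$ is the value of a stationary coupling problem. It is
finite if and only if the steps have a moment of order $p$. This triples the
exponent obtained by Coutin and Decreusefond. We also find the rate in $L^p$
for skewed steps and an exact equivalent in the uniform norm for
heavy-tailed steps. As an application, we obtain the rate of convergence
towards the rough Riemann--Liouville fractional Brownian motion.
\end{abstract}
\maketitle

\section{Motivations}\label{sec:motiv}

Two integrable random elements $Y$, $Y'$ of a separable Banach space $E$ can
be compared through the Kantorovich--Rubinstein, or Wasserstein-1, distance
between their laws:
\begin{equation}\label{eq:KR}
 \dist_1(Y,Y')=\sup_{F\in\Lip_1(E)}\bigl(\E F(Y)-\E F(Y')\bigr)
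 =\inf\E\|Y-Y'\|_E .
\end{equation}
The infimum runs over all couplings of the two laws. We are interested in the
case where $E$ is the fractional Sobolev space $W_{\eta,p}$, $Y'$ is a
Brownian motion $B$, and $Y$ is the polygonal line $S^m$ of Donsker's theorem,
built from $m$ independent copies of a standardized random vector $X$.

Working with the supremum in \eqref{eq:KR} and Stein's method, Coutin and
Decreusefond \cite{CD} proved that for $p\ge3$ and $X\in L^p$,
\begin{equation}\label{eq:CD}
 \dist_1(S^m,B)\le c\,\|X\|_{L^p}^p\ m^{-1/6+\eta/3}\ln m .
\end{equation}
They project both processes on a grid with about $m^{1/3}$ cells, and the rate
is that of the interpolation error on this grid. The bound \eqref{eq:CD} is
still the reference in the recent extension to dependent steps \cite{CKD}.
That paper observes that for $p=3$ the exponent is at best close to $1/18$,
against $1/8$ for the L\'evy--Prokhorov distance, and asks whether the
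distance or the method is responsible.

Something better can be extracted from the infimum in \eqref{eq:KR}. The theory
of strong approximation provides couplings whose uniform error has $L^p$ norm
of order $e_m=m^{1/p-1/2}$ when $X\in L^p$ (Sakhanenko \cite{Sak} for $d=1$,
G\"otze and Zaitsev \cite{GZ} for any $d$). Under an exponential moment, one
has $e_m=m^{-1/2}\ln m$ (Koml\'os, Major and Tusn\'ady \cite{KMT}, Zaitsev
\cite{Zai}). The increments of $S^m-B$ are then of order
$\min(|t-s|^{1/2},e_m)$, and integration gives a distance of order
$e_m^{1-2\eta}$ in $W_{\eta,p}$, that is,
\begin{equation}\label{eq:folklore}
 m^{-(1/2-\eta)(1-2/p)}\qquad\text{or}\qquad
 m^{-1/2+\eta}(\ln m)^{1-2\eta}
\end{equation}
respectively. This argument always loses something, since the oscillations of
$B$ between grid points force $e_m\ge c\sqrt{\ln m/m}$.

Our goal is to find the distance itself, to first order. For
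$1/p<\eta<1/2$, Theorem~\ref{thm:main} states that
\begin{equation*}
 m^{1/2-\eta}\,\dist_1(S^m,B)\xrightarrow{m\to\infty}\kappa,
 \qquad c\,\|X\|_{L^p}\le\kappa\le C\,\|X\|_{L^p}.
\end{equation*}
This improves \eqref{eq:CD} and both bounds in \eqref{eq:folklore}. Neither
the rate nor the moment assumption can be improved further. For $p=3$ and
$\eta$ close to $1/3$ the exponent is close to $1/6$, so the gap noticed in
\cite{CKD} comes from the method.

The proof has two parts. The first is a coupling for which an increment of
$S^m-B$ over a short interval is much smaller than the uniform error. We use
the dyadic scheme of \cite{KMT}, each block of steps being split by random
swaps, so that the Haar coefficients of the walk are conditionally Rademacher
sums. This random halving is not new: Fang, Su, Wang and Wang \cite{FSWW}
combine it with fourth-moment estimates to obtain a strong approximation of
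partial sums. We need an estimate of the conditional error which holds in
every $L^p$, $p\ge2$, and requires no moment beyond the $p$-th. This is
Theorem~\ref{thm:rad}. It is proved by transport along the heat flow, an idea
of Otto and Villani \cite{OV} developed for normal approximation in
\cite{LNP,Bon}. Related bounds are in \cite{Rio,Bob,Bon} for unconditioned
sums and in \cite{Zhi} for Rademacher sums when $p=2$.

The second part shows that the limit exists. After a change of scale, the
$p$-th power of the norm is essentially an average of local costs. This leads
to an optimization over stationary couplings, in the spirit of Ornstein's
$\bar d$ distance and its extension in \cite{GNS}. The law of large numbers,
applied to Kantorovich potentials, then shows that all Wasserstein distances
of order between $1$ and $p$ have the same equivalent.

Section~\ref{sec:prelim} introduces the spaces and the results we borrow.
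Section~\ref{sec:donsker} contains the statements, including those for the
$L^p$ and uniform norms, and Section~\ref{sec:proofs} contains the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fractional Sobolev spaces}

Functions take their values in $\R^d$, with Euclidean norm $|\cdot|$. For
$0<\eta<1$, $1\le p<\infty$ and an interval $J$, put
\begin{equation*}
 Q_J(f)=\iint_{J^2}\frac{|f(t)-f(s)|^p}{|t-s|^{1+\eta p}}\dif s\dif t,
 \qquad
 \|f\|_{\eta,p}^p=\int_0^1|f(t)|^p\dif t+Q_{[0,1]}(f).
\end{equation*}
The functions with finite norm form the separable Banach space $W_{\eta,p}$.
It contains the Brownian paths only when $\eta<1/2$, which we always assume.
We write $W_{0,p}$ for $L^p([0,1])$ and $W_{0,\infty}$ for the continuous
functions with the uniform norm. We shall use the continuous embedding
\cite{Sim}
\begin{equation}\label{eq:embed}
 W_{\eta',q}\subset W_{\eta,p}\qquad\text{for } q<p,\quad
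 0<\eta<\eta'<1,\quad \eta'-1/q=\eta-1/p .
\end{equation}
If $f$ is defined on $[0,m]$ and $f^m(t)=m^{-1/2}f(mt)$, a change of variables
gives
\begin{equation}\label{eq:scaling}
 m^{p(1/2-\eta)}\,\|f^m\|_{\eta,p}^p
 =\frac1m\,Q_{[0,m]}(f)+\frac1{m^{1+\eta p}}\int_0^m|f(t)|^p\dif t .
\end{equation}

\subsection{Couplings}

For $r\ge1$, the Wasserstein distance $\dist_r(Y,Y')$ is the infimum of
$\E[\|Y-Y'\|^r]^{1/r}$ over all couplings. It is nondecreasing in $r$. We
write $\dist_r^{\eta,p}$ when the norm is that of $W_{\eta,p}$.

We use two facts on optimal transport between Polish spaces. First, for a
lower semicontinuous cost $K$ with values in $[0,\infty]$,
\begin{equation}\label{eq:duality}
 \inf\E K(Y,Y')=\sup\bigl(\E F_1(Y)+\E F_2(Y')\bigr),
\end{equation}
where $F_1,F_2$ range over the bounded continuous functions such that
$F_1(y)+F_2(y')\le K(y,y')$ \cite[Theorem 5.10]{Vil}. Second, for a continuous
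nonnegative cost, an optimal coupling can be chosen as a measurable function
of the marginals \cite[Corollary 5.22]{Vil}.

For $p\ge2$, the inequalities of Rosenthal and Burkholder give
\begin{align}
 \Bigl\|\sum_iY_i\Bigr\|_{L^p}
 &\le C\Bigl(\sum_i\E|Y_i|^2\Bigr)^{1/2}+C\Bigl(\sum_i\E|Y_i|^p\Bigr)^{1/p},
 \label{eq:rosenthal}\\
 \Bigl\|\sum_iY_i\Bigr\|_{L^p}^2&\le C\sum_i\|Y_i\|_{L^p}^2,
 \label{eq:burkholder}
\end{align}
for independent centered vectors and for martingale differences respectively.
The next result is needed only for the uniform norm.

\begin{theorem}[G\"otze and Zaitsev \cite{GZ}]\label{thm:GZ}
Let $q\ge2$ and let $Y\in L^q$ be a centered vector of $\R^d$ whose covariance
$\Sigma$ has its eigenvalues in $[1/2,2]$. For every $m$, independent copies
$Y_1,\dots,Y_m$ of $Y$ can be coupled with a standard Brownian motion $B$ so
that
\begin{equation*}
 \E\max_{k\le m}\bigl|Y_1+\dots+Y_k-\Sigma^{1/2}B(k)\bigr|^q
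 \le C(d,q)\,m\,\E|Y|^q .
\end{equation*}
\end{theorem}

\section{Donsker's theorem in $W_{\eta,p}$}\label{sec:donsker}

Let $X$ be a centered vector of $\R^d$ with covariance $\Id$; its coordinates
need not be independent. Let $(X_i,\,i\in\Z)$ be independent copies of $X$.
Denote by $S$ the function on $\R$ with $S(0)=0$ which is affine with slope
$X_i$ on $[i-1,i]$, and set
\begin{equation*}
 S^m(t)=m^{-1/2}S(mt),\qquad t\in[0,1].
\end{equation*}
Let $B$ be a standard two-sided Brownian motion in $\R^d$. By Brownian scaling,
coupling $S^m$ with $B$ on $[0,1]$ amounts to coupling $S$ with $B$ on
$[0,m]$. Given such a coupling, we write $D=S-B$. Unless otherwise stated, $c$
and $C$ are positive constants which depend only on $d$, $\eta$ and $p$.

We begin with the estimate used at each dyadic scale. For
$a=(a_1,\dots,a_k)\in(\R^d)^k$, let $\nu_a$ be the law of
$\sum_i\varepsilon_ia_i$, where the $\varepsilon_i$ are independent uniform
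signs.

\begin{theorem}\label{thm:rad}
Let $p\ge2$, $X\in L^p$ and $k\ge1$. If $A=(A_1,\dots,A_k)$ consists of
independent copies of $X_1-X_2$, then
\begin{equation*}
 \E\Bigl[\dist_p\bigl(\nu_A,\cN(0,2k\Id)\bigr)^p\Bigr]
 \le C\,\E\bigl[|X|^p\min(k,|X|^2)\bigr].
\end{equation*}
\end{theorem}

The scales are put together in the next theorem. Set
\begin{equation*}
 \omega_l=\E\bigl[|X|^p\min(2^l,|X|^2)\bigr]^{1/p}\ \text{ for }l\ge1,
 \qquad \omega_l=2^{l/2}\ \text{ for }l\le0 .
\end{equation*}

\begin{theorem}\label{thm:coupling}
Let $p\ge2$ and $X\in L^p$. For every $m\ge1$, there is a coupling of $S$ and
$B$ such that for all $s,t\in[0,m]$,
\begin{equation}\label{eq:increments}
 \|D(t)-D(s)\|_{L^p}^2\le C\sum_{l\in\Z}\min\bigl(1,2^{-l}|t-s|\bigr)^2\,\omega_l^2 .
\end{equation}
\end{theorem}

We now define the limiting constant. On the space of continuous functions on
$\R$ which vanish at $0$, with locally uniform convergence, consider the shift
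$\theta f=f(1+\cdot)-f(1)$. It preserves the laws of $S$ and of $B$.

\begin{definition}
A coupling of $S$ and $B$ is \emph{stationary} if $(\theta S,\theta B)$ has the
law of $(S,B)$. We define $\kappa\in[0,\infty]$ by
\begin{equation}\label{eq:kappa}
 \kappa^p=\inf_{\text{stationary couplings}}\E\,\cE(S-B),\qquad
 \cE(f)=\int_0^1\!\!\int_\R\frac{|f(t)-f(s)|^p}{|t-s|^{1+\eta p}}\dif t\dif s .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:kappa}
Let $\lambda_m$ be the infimum of $\E\,Q_{[0,m]}(S-B)$ over all couplings. The
infimum in \eqref{eq:kappa} is attained, and
\begin{equation*}
 \kappa^p=\sup_{m\ge1}\frac{\lambda_m}m=\lim_{m\to\infty}\frac{\lambda_m}m\cdotp
\end{equation*}
\end{theorem}

Our main result also covers $\eta\le1/p$, a range not considered in \cite{CD}.
For $x\ge0$, put
\begin{equation*}
 \Phi(x)=\begin{cases}
 x^p&\text{if }\eta p>1,\\
 x^p\ln(e+x)&\text{if }\eta p=1,\\
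 x^{p+2-2\eta p}&\text{if }\eta p<1.
 \end{cases}
\end{equation*}

\begin{theorem}\label{thm:main}
Let $2\le p<\infty$ and $0<\eta<1/2$.
\begin{enumerate}
\item[(i)] For every $r\in[1,p]$,
\begin{equation*}
 \lim_{m\to\infty}m^{1/2-\eta}\,\dist_r^{\eta,p}(S^m,B)=\kappa .
\end{equation*}
\item[(ii)] The limit satisfies $c\,\E|X|^p\le\kappa^p\le C\,\E\Phi(|X|)$.
\item[(iii)] For every $m\ge1$,
\begin{equation*}
 c\,m^{-1/2+\eta}\le\dist_1^{\eta,p}(S^m,B)\le\dist_p^{\eta,p}(S^m,B)
 \le C\,\bigl(\E\Phi(|X|)\bigr)^{1/p}\,m^{-1/2+\eta}.
\end{equation*}
\end{enumerate}
In particular, for $1/p<\eta<1/2$, the Wasserstein-1 distance is
$O(m^{-1/2+\eta})$ if and only if $X\in L^p$, and it is then equivalent to
$\kappa\,m^{-1/2+\eta}$ with $0<\kappa<\infty$.
\end{theorem}

For $\eta p\le1$, we do not claim that the condition $\E\Phi(|X|)<\infty$ is
necessary. For $\eta p>1$, the theorem also gives the best exponent when $X$
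has fewer than $p$ moments.

\begin{corollary}\label{cor:fewer}
Let $1/p<\eta<1/2$ and $2<q<p$, with $\eta+1/q-1/p<1/2$. If $X\in L^q$, then
\begin{equation*}
 \dist_1^{\eta,p}(S^m,B)\le C(d,\eta,p,q)\,\|X\|_{L^q}\ m^{-1/2+\eta+1/q-1/p}.
\end{equation*}
No smaller power of $m$ is valid for all $X\in L^q$.
\end{corollary}

The picture changes at $\eta=0$. In $L^p$, all the dyadic scales contribute
equally, and a logarithm appears as soon as $X$ is skewed.

\begin{theorem}\label{thm:Lp}
Let $2\le p<\infty$ and $X\in L^{p+2}$. For $m\ge2$,
\begin{equation*}
 \dist_p^{0,p}(S^m,B)\le C\,\bigl(\E|X|^{p+2}\bigr)^{1/p}\sqrt{\frac{\ln m}m}\cdotp
\end{equation*}
Moreover, for every unit vector $u$,
\begin{equation*}
 \liminf_{m\to\infty}\sqrt{\frac m{\ln m}}\ \dist_1^{0,p}(S^m,B)
 \ge c\,\bigl|\E\langle u,X\rangle^3\bigr| .
\end{equation*}
\end{theorem}

We leave open the order in $L^p$ when all third moments vanish. The last space
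treated in \cite{CD} is $W_{0,\infty}$. There, the strong approximations
recalled in Section~\ref{sec:motiv} already improve the bound of \cite{CD}, and
we have nothing to add for light tails. For heavy tails, we obtain an exact
equivalent: the distance is half the largest step.

\begin{theorem}\label{thm:sup}
Assume that $x\mapsto\P(|X|>x)$ is regularly varying with index $-\alpha$,
where $\alpha>2$. Then, as $m\to\infty$,
\begin{equation*}
 \dist_1^{0,\infty}(S^m,B)\sim\frac1{2\sqrt m}\ \E\max_{1\le i\le m}|X_i| .
\end{equation*}
\end{theorem}

Taking $\alpha$ slightly above $3$ shows that in the uniform norm, unlike in
$W_{\eta,p}$, the exponent $1/6$ of \cite{CD} is the best possible under a third
moment.

We end with an application of the range $\eta\le1/p$. For $0<H<1/2$ and
$t\in[0,1]$, the Riemann--Liouville fractional Brownian motion and its random
walk approximation are
\begin{equation*}
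 B^H(t)=\int_0^t\frac{(t-s)^{H-1/2}}{\Gamma(H+1/2)}\dif B(s),\qquad
 S^{m,H}(t)=\int_0^t\frac{(t-s)^{H-1/2}}{\Gamma(H+1/2)}\dif S^m(s).
\end{equation*}

\begin{corollary}\label{cor:fbm}
If $X\in L^{2+4H}$, then $m^H\dist_1^{0,2}(S^{m,H},B^H)$ is bounded away from
$0$ and $\infty$.
\end{corollary}

\section{Proofs}\label{sec:proofs}

\subsection{Rademacher sums}

Let $Z$ be a standard Gaussian vector of $\R^d$, independent of all other
variables. For $t>0$ and $b,z\in\R^d$, set
\begin{equation*}
 g_t(b,z)=b\,\tanh\Bigl(\frac{|b|^2}t+\frac{\langle b,z\rangle}{\sqrt t}\Bigr).
\end{equation*}
The proof of Theorem~\ref{thm:rad} starts from a bound for fixed coefficients.

\begin{lemma}\label{lem:flow}
Let $a\in(\R^d)^k$, $\sigma>0$ and $w(t)=\sigma(\sigma^2+t)^{-3/2}$. Then
\begin{equation*}
 \dist_p\bigl(\nu_a,\cN(0,\sigma^2\Id)\bigr)\le\frac12\int_0^\infty w(t)\,
 \Bigl\|\sum_{i=1}^kg_t(\varepsilon_ia_i,Z)-\frac{\sigma^2Z}{\sqrt t}\Bigr\|_{L^p}\dif t .
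\end{equation*}
\end{lemma}

\begin{proof}
Let $R=\sum_i\varepsilon_ia_i$ and $Y_t=R+\sqrt t\,Z$, and let $\rho_t$ be the
density of $Y_t$. The heat equation can be written
$\partial_t\rho_t+\operatorname{div}(\rho_tu_t)=0$, with
\begin{equation*}
 u_t(y)=-\frac12\nabla\ln\rho_t(y)=\frac{y-\E[R\,|\,Y_t=y]}{2t}
 =\frac{\E[Z\,|\,Y_t=y]}{2\sqrt t}\cdotp
\end{equation*}
The Jacobian of $y\mapsto\E[R\,|\,Y_t=y]$ is $t^{-1}$ times the conditional
covariance of $R$, and $R$ is bounded. So the smooth field $u_t$ is globally
Lipschitz in $y$, locally uniformly in $t>0$. Fix $t_0>0$ and solve
$\dot y_t=u_t(y_t)$ with $y_{t_0}=Y_{t_0}$. By the method of characteristics,
$y_t$ has the law of $Y_t$ for all $t\ge t_0$.

The process $v_t=\sigma(\sigma^2+t)^{-1/2}y_t$ satisfies
\begin{equation*}
 \dot v_t=-\tfrac12\,w(t)\bigl(y_t-2(\sigma^2+t)u_t(y_t)\bigr),
\end{equation*}
and
\begin{equation*}
 Y_t-2(\sigma^2+t)u_t(Y_t)=\E\bigl[R-\sigma^2Z/\sqrt t\ \big|\ Y_t\bigr].
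\end{equation*}
The variable $\sigma(\sigma^2+t)^{-1/2}Y_t$ tends in $L^p$ to $R$ as $t\to0$
and to $\sigma Z$ as $t\to\infty$. We bound $\|v_{t_1}-v_{t_0}\|_{L^p}$ by
Minkowski's inequality and let $t_0\to0$, $t_1\to\infty$. This gives
\begin{equation}\label{eq:OV}
 \dist_p\bigl(\nu_a,\cN(0,\sigma^2\Id)\bigr)\le\frac12\int_0^\infty w(t)\,
 \bigl\|\E\bigl[R-\sigma^2Z/\sqrt t\ \big|\ Y_t\bigr]\bigr\|_{L^p}\dif t .
\end{equation}
Knowing $Y_t$ and $(\varepsilon_j,\,j\ne i)$ amounts to knowing these signs and
$y'=\varepsilon_ia_i+\sqrt t\,Z$. By Bayes' formula, the conditional mean of
$\varepsilon_ia_i$ is then
\begin{equation*}
 a_i\tanh\bigl(\langle a_i,y'\rangle/t\bigr)=g_t(\varepsilon_ia_i,Z),
\end{equation*}
where we used that $\tanh$ is odd. Hence
$\E[R\,|\,Y_t]=\E[\sum_ig_t(\varepsilon_ia_i,Z)\,|\,Y_t]$. Substitute this in
\eqref{eq:OV} and apply Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rad}]
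Take $\sigma^2=2k$. The vectors $b_i=\varepsilon_iA_i$ are independent copies
of $b=X_1-X_2$, which is symmetric with covariance $2\Id$. By
Lemma~\ref{lem:flow} and Minkowski's inequality, the $p$-th root of the
quantity to be estimated is at most
\begin{equation*}
 T=\int_0^\infty w(t)\,\|\Xi_t\|_{L^p}\dif t,\qquad
 \Xi_t=\sum_{i=1}^k\Bigl(g_t(b_i,Z)-\frac{2Z}{\sqrt t}\Bigr).
\end{equation*}
Set $r_t=\min(1,|b|/\sqrt t)$ and $M_q(t)=\E[|b|^qr_t^q]$.

Fix $z$ and write $u=\langle b,z\rangle/\sqrt t$ and $v=|b|^2/t$. Since
$|\tanh x|\le\min(1,|x|)$,
\begin{equation}\label{eq:tanh}
 |\tanh(v+y)|\le(1+|z|)\,r_t\qquad\text{for }|y|\le|u| .
\end{equation}
In particular, $|g_t(b,z)|\le(1+|z|)\,|b|\,r_t$. By the symmetry of $b$,
\begin{equation*}
 \E g_t(b,z)=\E\Bigl[\frac b2\bigl(\tanh(v+u)-\tanh(v-u)\bigr)\Bigr]
 =\E[bu]-\E\Bigl[\frac b2\int_{-u}^u\tanh^2(v+y)\dif y\Bigr].
\end{equation*}
As $\E[bu]=2z/\sqrt t$, the bound \eqref{eq:tanh} yields
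\begin{equation*}
 \bigl|\E g_t(b,z)-2z/\sqrt t\,\bigr|\le(1+|z|)^3\,t^{-1/2}M_2(t).
\end{equation*}
We apply \eqref{eq:rosenthal} conditionally on $Z$ and then integrate in $Z$:
\begin{equation}\label{eq:three}
 \|\Xi_t\|_{L^p}\le C\Bigl(k\,t^{-1/2}M_2(t)+\bigl(kM_2(t)\bigr)^{1/2}
 +\bigl(kM_p(t)\bigr)^{1/p}\Bigr).
\end{equation}

It remains to integrate against $w$. We have
\begin{equation*}
 w\le\frac1{2k},\qquad\int_0^\infty w(t)\dif t=2,\qquad
 \int_0^\infty\frac{w(t)}{\sqrt t}\dif t=\sqrt{\frac2k},\qquad
 \int_0^\infty\frac{r_t^2}{\sqrt t}\dif t=4|b| .
\end{equation*}
Let $\mu=\min(|b|,\sqrt k)=\sqrt k\,r_k$. These relations give
$\int_0^\infty w(t)\,k\,t^{-1/2}r_t^2\dif t\le2\mu$, which handles the first
term of \eqref{eq:three}. For the other two, we use
$r_t\le(1+\sqrt{k/t})\,r_k$ together with
\begin{equation*}
 kM_2(k)=\E[|b|^2\mu^2],\qquad kM_p(k)\le\E[|b|^p\mu^2].
\end{equation*}
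We obtain
\begin{equation*}
 T\le C\Bigl(\E[|b|^2\mu]+\E[|b|^2\mu^2]^{1/2}+\E[|b|^p\mu^2]^{1/p}\Bigr).
\end{equation*}
By H\"older's inequality for the measure $|b|^2\dif\P$, whose mass is $2d$, the
first two terms are at most $C\,\E[|b|^2\mu^p]^{1/p}$. Moreover,
$|b|^2\mu^p\le|b|^p\mu^2$. Thus $T^p\le C\,\E[|b|^p\min(k,|b|^2)]$. We conclude
with $|b|\le2\max(|X_1|,|X_2|)$.
\end{proof}

\subsection{Random halving}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
Choose $N=2^L\ge m^2\|X\|_{L^p}^2$, with $L\ge1$. A dyadic interval of level
$l\le L$, $l\in\Z$, is an interval $I=[j2^l,(j+1)2^l]\subset[0,N]$ with
$j\in\Z$. Its left and right halves are $I^-$ and $I^+$. Let
\begin{equation*}
 \Lambda_I(t)=2^{-l}\int_0^t(\car_{I^-}-\car_{I^+})(s)\dif s .
\end{equation*}
Denote by $\xi_I$ the increment of $S$ over $I^-$ minus its increment over
$I^+$. It vanishes for $l\le0$. The Schauder expansion of $S$ on $[0,N]$ is
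\begin{equation}\label{eq:schauderS}
 S(t)=\frac tN\,S(N)+\sum_I\xi_I\,\Lambda_I(t).
\end{equation}
If $G_*\sim\cN(0,N\Id)$ and the $G_I\sim\cN(0,|I|\Id)$ are independent, then
\begin{equation}\label{eq:schauderB}
 B(t)=\frac tN\,G_*+\sum_IG_I\,\Lambda_I(t)
\end{equation}
is a Brownian motion on $[0,N]$, by the L\'evy--Ciesielski construction.

\emph{The walk.} Start from an array $X^{(L)}$ of $N$ independent copies of
$X$. For $l=L,\dots,1$, we build $X^{(l-1)}$ from $X^{(l)}$ as follows. Let
$k=2^{l-1}$. For each $I=[n,n+2k]$ of level $l$ and each $i\le k$, put
\begin{equation*}
 A_{I,i}=X^{(l)}_{n+i}-X^{(l)}_{n+k+i},
\end{equation*}
draw a new independent sign $\varepsilon_{I,i}$, and swap the entries $n+i$ and
$n+k+i$ if $\varepsilon_{I,i}=-1$. Each permutation is independent of the array
on which it acts. So every $X^{(l)}$ consists of independent copies of $X$, and
$A_I=(A_{I,i},\,i\le k)$ has the law of the vector $A$ of
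Theorem~\ref{thm:rad}. We take $X^{(0)}$ as the steps of $S$. The swaps of
level less than $l$ preserve the sums over $I^-$ and $I^+$, hence
\begin{equation*}
 \xi_I=\sum_{i=1}^k\varepsilon_{I,i}A_{I,i}.
\end{equation*}

\emph{The Brownian motion.} By measurable selection and randomization, there is
a measurable map $\Psi_k$ with the following property. If $R\sim\nu_a$ and $U$
is an independent uniform variable, then $(R,\Psi_k(a,R,U))$ is an optimal
coupling of $\nu_a$ and $\cN(0,2k\Id)$ for $\dist_p$. For $I$ of level $l\ge1$,
draw a new uniform variable $U_I$ and set $G_I=\Psi_k(A_I,\xi_I,U_I)$. Draw
$G_*$ and the $G_I$ of level $l\le0$ independently of everything else.

Let $\cF_l$ be generated by $X^{(L)}$ and by all the variables attached to
intervals of level greater than $l$. For $l\ge1$, the $A_I$ of level $l$ are
$\cF_l$-measurable, whereas the pairs $(\varepsilon_I,U_I)$ of level $l$ are
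independent of each other and of $\cF_l$. Therefore, given $\cF_l$, the $G_I$ of
level $l$ are independent with law $\cN(0,2^l\Id)$. This is also true for
$l\le0$. Since the $G_I$ of higher level are $\cF_l$-measurable, all the $G_I$
are independent, and \eqref{eq:schauderB} defines a Brownian motion.

\emph{The error.} For $I$ of level $l$, the variable $e_I=\xi_I-G_I$ is
$\cF_{l-1}$-measurable and centered given $\cF_l$. It satisfies
$\|e_I\|_{L^p}\le C\omega_l$, by Theorem~\ref{thm:rad} if $l\ge1$ and directly
if $l\le0$. Fix $s,t\in[0,m]$. The sums
\begin{equation*}
 \Delta_l=\sum_{I\text{ of level }l}e_I\,\bigl(\Lambda_I(t)-\Lambda_I(s)\bigr),
 \qquad l=L,L-1,\dots
\end{equation*}
are martingale differences. At most two intervals contribute to $\Delta_l$,
namely those with $s$ or $t$ in their interior. Hence
\begin{equation*}
 \|\Delta_l\|_{L^p}\le C\min(1,2^{-l}|t-s|)\,\omega_l,
\end{equation*}
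and \eqref{eq:burkholder} bounds $\sum_l\Delta_l$ as required. Finally, by
\eqref{eq:rosenthal} and the choice of $N$, the linear terms of
\eqref{eq:schauderS} and \eqref{eq:schauderB} contribute at most
\begin{equation*}
 \frac{|t-s|}N\,\|S(N)-G_*\|_{L^p}\le C\,\frac{|t-s|\,\|X\|_{L^p}}{\sqrt N}
 \le C\min(1,|t-s|).
\end{equation*}
This is absorbed in the term $l=0$ of \eqref{eq:increments}.
\end{proof}

\subsection{Stationary couplings}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
We have $Q_{[0,m]}(f)\le\sum_{j=0}^{m-1}\cE(\theta^jf)$. So every stationary
coupling satisfies
\begin{equation}\label{eq:statbound}
 \E\,Q_{[0,m]}(D)\le m\,\E\,\cE(D),
\end{equation}
and $\sup_m\lambda_m/m\le\kappa^p$. It suffices to construct a stationary
coupling with $\E\,\cE(D)\le\liminf_m\lambda_m/m$.

Let $\pi_m$ be a coupling under which $\E\,Q_{[0,m]}(D)\le\lambda_m+1$, extended
to the whole line with independent increments. Let $\pi_{m,j}$ be its image
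under $(\theta^j,\theta^j)$ and let $\bar\pi_m=m^{-1}\sum_{j=0}^{m-1}\pi_{m,j}$.
The measures $\bar\pi_m$ all have the laws of $S$ and $B$ as marginals, so they
form a tight family. Choose a subsequence along which $\lambda_m/m$ tends to
its lower limit and $\bar\pi_m$ converges weakly to some $\pi$. Shifting
$\bar\pi_m$ changes it by at most $2/m$ in total variation. Thus $\pi$ is a
stationary coupling.

For an integer $n\ge1$, define $\cE_n$ like $\cE$, with $t$ restricted to
$[-n,n]$. It is nonnegative and, by Fatou's lemma, lower semicontinuous.
Moreover,
\begin{equation*}
 \sum_{j=n}^{m-n}\cE_n(\theta^jf)\le Q_{[0,m]}(f).
\end{equation*}
Along our subsequence, $m^{-1}\sum_{j=n}^{m-n}\pi_{m,j}$ also converges weakly
to $\pi$. Therefore $\E_\pi\,\cE_n(D)\le\liminf_m\lambda_m/m$. Now let
$n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: upper bound on $\kappa$.} We may assume $\E\Phi(|X|)<\infty$, so
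that $X\in L^p$. Take the coupling of Theorem~\ref{thm:coupling}. Bound the
$\ell^2$ norm in \eqref{eq:increments} by the $\ell^1$ norm, and split the
integral according to $2^j<|t-s|\le2^{j+1}$. This gives
\begin{align*}
 \frac{\lambda_m}m
 &\le C\sum_{j\in\Z}2^{-j\eta p}\Bigl(\sum_{l\in\Z}\min(1,2^{j-l})\,\omega_l\Bigr)^p\\
 &=C\sum_{j\in\Z}\Bigl(\sum_{l\in\Z}\beta_{j-l}\,2^{-l\eta}\omega_l\Bigr)^p
 \le C\sum_{l\in\Z}2^{-l\eta p}\omega_l^p .
\end{align*}
The last step is Young's inequality, the sequence
$\beta_n=2^{-n\eta}\min(1,2^n)$ being summable over $\Z$. The terms with
$l\le0$ have a finite sum because $\eta<1/2$. For the others, splitting the sum
at $2^l=x^2$ shows, in each of the three cases, that
\begin{equation*}
 x^p\sum_{l\ge1}2^{-l\eta p}\min(2^l,x^2)\le C\,\Phi(x).
\end{equation*}
Since $\E|X|^2=d$, we have $\E\Phi(|X|)\ge1$. Theorem~\ref{thm:kappa} now gives
$\kappa^p\le C\,\E\Phi(|X|)$.

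\emph{Step 2: lower bounds at the scale of one step.} Let
\begin{equation*}
 \zeta_i=\inf\bigl\{Q_{[i-1,i]}(B-f)^{1/p}:\ f\text{ affine}\bigr\}.
\end{equation*}
The $\zeta_i$ are identically distributed and integrable. They are almost
surely positive, because the infimum is attained and $B$ is not affine on
$[i-1,i]$. For any coupling, by concavity,
\begin{equation*}
 \Bigl(\frac1m\,Q_{[0,m]}(D)\Bigr)^{1/p}
 \ge\Bigl(\frac1m\sum_{i=1}^m\zeta_i^p\Bigr)^{1/p}\ge\frac1m\sum_{i=1}^m\zeta_i .
\end{equation*}
With \eqref{eq:scaling}, this proves the lower bound in (iii), with
$c=\E\zeta_1$. It also shows that $\lambda_1^{1/p}\ge\E\zeta_1$.

Next, $Q_{[0,1]}(S)^{1/p}=c\,|X_1|$ and $\E\,Q_{[0,1]}(B)<\infty$. The triangle
inequality gives
\begin{equation*}
 c\,\|X\|_{L^p}\le\lambda_1^{1/p}+C\le\bigl(1+C/\E\zeta_1\bigr)\,\lambda_1^{1/p}.
\end{equation*}
As $\kappa^p\ge\lambda_1$, the proof of (ii) is complete.

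\emph{Step 3: upper bound on $\dist_p$.} Assume $\kappa<\infty$, so that
$X\in L^p$ by (ii). Take a stationary coupling which attains \eqref{eq:kappa}.
By \eqref{eq:statbound}, the first term on the right of \eqref{eq:scaling}, with
$f=D$, has expectation at most $\kappa^p$. For the second, average the
inequality $|D(t)|^p\le2^{p-1}(|D(t)-D(s)|^p+|D(s)|^p)$ over $s\in[0,1]$. The
expectation of that term is then at most
\begin{equation*}
 2^{p-1}\,\E\int_0^1\!\!\int_0^m\Bigl(\frac{|t-s|}m\Bigr)^{1+\eta p}
 \frac{|D(t)-D(s)|^p}{|t-s|^{1+\eta p}}\dif t\dif s
 +C\,m^{-\eta p}\,\E|X|^p .
\end{equation*}
By (ii), this is at most $C\kappa^p$, which proves the upper bound in (iii). By
dominated convergence, it also tends to $0$. Hence
\begin{equation*}
 \limsup_{m\to\infty}m^{1/2-\eta}\dist_p^{\eta,p}(S^m,B)\le\kappa .
\end{equation*}

\emph{Step 4: lower bound on $\dist_1$.} Here $\kappa$ may be infinite. Fix
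$n\ge1$ and $0<\lambda<\lambda_n$. The cost $(f,g)\mapsto Q_{[0,n]}(f-g)$ is
lower semicontinuous for uniform convergence on $[0,n]$. By \eqref{eq:duality},
there are bounded continuous functions $F_1,F_2$ of the restriction of a path
to $[0,n]$ such that
\begin{equation*}
 F_1(f)+F_2(g)\le Q_{[0,n]}(f-g),\qquad\E F_1(S)+\E F_2(B)>\lambda .
\end{equation*}
For any coupling,
\begin{equation*}
 \frac1m\,Q_{[0,m]}(D)\ge\frac1m\sum_{j=0}^{\lfloor m/n\rfloor-1}F_1(\theta^{jn}S)
 +\frac1m\sum_{j=0}^{\lfloor m/n\rfloor-1}F_2(\theta^{jn}B).
\end{equation*}
Each of the two sums has independent, identically distributed, bounded terms,
and its law does not depend on the coupling. By the law of large numbers, the
right-hand side exceeds $\lambda/n$ with probability $1-o(1)$, uniformly over
all couplings. From \eqref{eq:scaling}, we deduce that
\begin{equation*}
 \liminf_{m\to\infty}m^{1/2-\eta}\dist_1^{\eta,p}(S^m,B)\ge(\lambda/n)^{1/p}.
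\end{equation*}
By Theorem~\ref{thm:kappa}, the supremum of the right-hand side over $\lambda$
and $n$ is $\kappa$. Since $\dist_1\le\dist_r\le\dist_p$, this proves (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fewer}]
Let $\eta'=\eta+1/q-1/p$, so that $1/q<\eta'<1/2$. The upper bound follows from
Theorem~\ref{thm:main} in $W_{\eta',q}$ and from \eqref{eq:embed}. For any
coupling, the triangle inequality for the seminorm
$(\sum_iQ_{[i-1,i]})^{1/p}$ gives
\begin{equation*}
 Q_{[0,m]}(D)^{1/p}\ge c\max_{i\le m}|X_i|
 -\Bigl(\sum_{i=1}^mQ_{[i-1,i]}(B)\Bigr)^{1/p}.
\end{equation*}
By \eqref{eq:scaling},
\begin{equation*}
 \dist_1^{\eta,p}(S^m,B)\ge m^{-1/2+\eta}
 \Bigl(c\,m^{-1/p}\,\E\max_{i\le m}|X_i|-C\Bigr).
\end{equation*}
If $\P(|X|>x)$ is of order $x^{-\alpha}$ with $q<\alpha<p$, then $X\in L^q$ and
the expected maximum is of order $m^{1/\alpha}$. We can take $\alpha$
arbitrarily close to $q$.
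\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fbm}]
Let $\eta=1/2-H$. The fractional integral
\begin{equation*}
 \mathcal I^\eta f(t)=\frac1{\Gamma(\eta)}\int_0^t(t-s)^{\eta-1}f(s)\dif s
\end{equation*}
is an isomorphism from $L^2([0,1])$ onto $W_{\eta,2}$ for $0<\eta<1/2$
\cite[Theorem 2.1]{GLY}. By the ordinary and stochastic Fubini theorems,
$\mathcal I^\eta S^{m,H}=S^m$ and $\mathcal I^\eta B^H=B$. So
$\dist_1^{0,2}(S^{m,H},B^H)$ and $\dist_1^{\eta,2}(S^m,B)$ are comparable.
Apply Theorem~\ref{thm:main}\,(iii), where now $\Phi(x)=x^{2+4H}$.
\end{proof}

\subsection{The $L^p$ and uniform norms}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
For $l\ge1$, we have $\omega_l^p\le\E|X|^{p+2}$. Taking $s=0$ in
\eqref{eq:increments} gives
$\|D(t)\|_{L^p}\le C(\E|X|^{p+2})^{1/p}\sqrt{\ln m}$ for $t\le m$. The upper
bound follows by scaling.

For the lower bound, we build a test function from the Haar system, as in
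Roth's method in discrepancy theory \cite{Roth}. By projection on $u$ and
H\"older's inequality, we may take $d=1$ and $p=2$. Changing signs if
necessary, assume that $\gamma=-\E X^3>0$. For a dyadic interval
$I\subset[0,m]$ of length $k\ge2$, let
$\chi_I=k^{-1/2}(\car_{I^+}-\car_{I^-})$. These functions are orthonormal in
$L^2([0,m])$. An integration by parts shows that $k^{-1}\int\chi_IS$ has the law
of $\sum_{i=1}^kc_iX_i$, where
\begin{equation*}
 c_i=k^{-3/2}\min\bigl(i-\tfrac12,\ k-i+\tfrac12\bigr)\le k^{-1/2}.
\end{equation*}
As $k\to\infty$, we have $\sum_ic_i^2\to1/12$ and $\sqrt k\sum_ic_i^3\to1/32$.
Since $\ln\E e^{\mathrm isX}=-s^2/2+\mathrm i\gamma s^3/6+o(s^3)$ near $0$,
\begin{equation*}
 \sqrt k\ \E\sin\Bigl(k^{-1}\!\int\chi_IS\Bigr)\xrightarrow{k\to\infty}
 \frac{\gamma\,e^{-1/24}}{192}\cdotp
\end{equation*}
Choose $k_0$ such that the left-hand side exceeds $\gamma/400$ for $k\ge k_0$.
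With sums over the dyadic intervals $I\subset[0,m]$ of length at least $k_0$,
define
\begin{equation*}
 F(f)=\sum_I|I|^{3/2}\sin\Bigl(|I|^{-1}\!\int\chi_If\Bigr),\qquad V=\sum_I|I| .
\end{equation*}
By the inequalities of Cauchy--Schwarz and Bessel, $F$ is
$\sqrt V$-Lipschitz on $L^2([0,m])$. We have $\E F(S)\ge\gamma V/400$, and
$\E F(B)=0$ by symmetry. So every coupling satisfies
\begin{equation*}
 \E\|D\|_{L^2([0,m])}\ge\gamma\sqrt V/400 .
\end{equation*}
Each level covers at least half of $[0,m]$, hence $V\ge\frac12m\ln m$ for $m$
large. We conclude with $\|f^m\|_{0,2}=m^{-1}\|f\|_{L^2([0,m])}$.
\end{proof}

For the uniform norm, we first show that a centered Cameron--Martin
perturbation of $B$ has only a second order effect. From now on,
$\|\cdot\|_\infty$ is the uniform norm on $[0,m]$, $\dist_1$ refers to this
norm, and $|h|_*^2=\int_0^m|\dot h(t)|^2\dif t$.

\begin{lemma}\label{lem:CM}
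Let $Y$ be a centered random element of a finite-dimensional space of Lipschitz
functions on $[0,m]$ which vanish at $0$. If $Y$ is independent of $B$, then
\begin{equation*}
 \dist_1(B+Y,B)\le C\sqrt m\ \E|Y|_*^2 .
\end{equation*}
\end{lemma}

\begin{proof}
Let $F$ be $1$-Lipschitz with $F(0)=0$, so that $\|F(B)\|_{L^2}\le C\sqrt m$.
For deterministic $h$, put $W_h=\int_0^m\langle\dot h,\mathrm dB\rangle$. By the
Cameron--Martin formula,
\begin{equation}\label{eq:CM}
 \E F(B+h)-\E F(B)-\E[F(B)W_h]=\E\Bigl[F(B)\bigl(e^{W_h-|h|_*^2/2}-1-W_h\bigr)\Bigr].
\end{equation}
If $|h|_*\le1$, the right-hand side is bounded in absolute value by
\begin{equation*}
 C\sqrt m\,\bigl(e^{|h|_*^2}-1-|h|_*^2\bigr)^{1/2}\le C\sqrt m\,|h|_*^2 .
\end{equation*}
If $|h|_*>1$, the left-hand side is bounded by
$\|h\|_\infty+C\sqrt m\,|h|_*\le C\sqrt m\,|h|_*^2$. Integrate \eqref{eq:CM}
against the law of $Y$. The term $\E[F(B)W_h]$ is linear in $h$, so it
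disappears.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sup}]
Let $b_m=\E\max_{i\le m}|X_i|$. We have to show that $\dist_1(S,B)\sim b_m/2$.
We use standard facts on regular variation \cite[Theorem 0.6 and
Proposition 2.1]{Res}. The sequence $b_m$ is regularly varying with index
$1/\alpha$, so $\sqrt{\ln m}=o(b_m)$ and $b_m=o(\sqrt m)$. For every
$\epsilon>0$, $m\,\P(|X|>\epsilon b_m)$ tends to $c_\alpha\epsilon^{-\alpha}$
for some $c_\alpha\in(0,\infty)$.

For any coupling, $2\|D\|_\infty\ge\max_i|X_i|-\max_i|B(i)-B(i-1)|$. The last
maximum has expectation $O(\sqrt{\ln m})$, which proves the lower bound.

For the upper bound, fix $\epsilon,\delta\in(0,1)$ and put
\begin{equation*}
 q=\alpha+1,\qquad\tau=\epsilon b_m,\qquad\varrho=\P(|X|>\tau),\qquad
 V_i=X_i\car_{\{|X_i|>\tau\}}.
\end{equation*}
Below, $C$ may depend on $\alpha$ and $C_\epsilon$ also on $\epsilon$, and $m$
is large. By Karamata's theorem,
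\begin{equation}\label{eq:karamata}
 \begin{gathered}
 m\varrho\le C_\epsilon,\qquad m\,\E|V_1|\le C_\epsilon b_m,\qquad
 m\,\E|V_1|^2\le C_\epsilon b_m^2,\\
 m\,\E\bigl[|X|^q\car_{\{|X|\le\tau\}}\bigr]\le C\epsilon\,b_m^q .
 \end{gathered}
\end{equation}

\emph{Small steps.} Let the $X_i''$ be new independent variables with the law
of $X$ given $|X|\le\tau$. Set $X_i'=X_i$ if $V_i=0$ and $X_i'=X_i''$ otherwise.
The $X'_i$ are independent, have this same conditional law, and are independent
of $(V_i)$. Their mean $\mu$ satisfies $(1-\varrho)\mu=-\E V_1$, hence
\begin{equation*}
 X_i=(X_i'-\mu)+(V_i-\E V_i)+\bigl(\varrho\mu-\car_{\{V_i\ne0\}}X_i''\bigr).
\end{equation*}
Write $S=S'+J+R$ for the corresponding decomposition of the polygonal line. We
have $\E\|R\|_\infty\le2m\varrho\,\E|X_1'|=o(b_m)$. By \eqref{eq:karamata}, the
covariance $\Sigma$ of $X_1'$ satisfies
$\|\Sigma^{1/2}-\Id\|\le C_\epsilon b_m^2/m$. Theorem~\ref{thm:GZ} provides a
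Brownian motion $B$, which we can take independent of $(V_i)$, such that
\begin{equation}\label{eq:small}
 \E\|S'-B\|_\infty\le C\epsilon^{1/q}b_m+C_\epsilon\frac{b_m^2}{\sqrt m}
 +C\sqrt{\ln m}=C\epsilon^{1/q}b_m+o(b_m).
\end{equation}
The second term comes from replacing $\Sigma^{1/2}$ by $\Id$, and the third from
the oscillations of $B$ between integers.

\emph{Large steps.} We have $J=\sum_{i\le m}(V_i-\E V_i)\varphi_i$, where
$\varphi_i$ rises linearly from $0$ to $1$ on $[i-1,i]$ and is constant on each
side. Let $n=\lceil\delta m\rceil$. For $i>n$, define $\tilde\varphi_i$ in the
same way with the interval $[i-n,i+n]$. For $i\le n$, let $\tilde\varphi_i=0$.
Put
\begin{equation*}
 \tilde J=\sum_{i\le m}(V_i-\E V_i)\,\tilde\varphi_i .
\end{equation*}
For $i>n$, the difference $\varphi_i-\tilde\varphi_i$ is bounded by $1/2$ and
vanishes outside $(i-n,i+n)$. Call $i$ \emph{crowded} if $V_j\ne0$ for some
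$j\ne i$ with $|j-i|\le2n$. At a given time, either at most one nonzero $V_i$
with $i>n$ contributes to $J-\tilde J$, or all those which contribute are
crowded. Thus
\begin{equation*}
 \|J-\tilde J\|_\infty\le\frac12\max_{i\le m}|V_i|
 +\sum_{i\le m,\ i\text{ crowded}}|V_i|+\sum_{i\le n}|V_i|+3n\,\E|V_1| .
\end{equation*}
An index $i$ is crowded with probability at most $4n\varrho$, independently of
$V_i$. By \eqref{eq:karamata},
\begin{equation}\label{eq:large}
 \E\|J-\tilde J\|_\infty\le\frac{b_m}2+4n(m\varrho+1)\,\E|V_1|
 \le\Bigl(\frac12+C_\epsilon\delta\Bigr)b_m .
\end{equation}
Finally, $\tilde J$ is centered and independent of $B$, and
\begin{equation*}
 \E|\tilde J|_*^2\le\frac{m\,\E|V_1|^2}{2n}\le\frac{C_\epsilon b_m^2}{\delta m}\cdotp
\end{equation*}
Lemma~\ref{lem:CM} gives $\dist_1(B+\tilde J,B)=O(b_m^2/\sqrt m)=o(b_m)$. With
\eqref{eq:small}, \eqref{eq:large} and the triangle inequality,
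\begin{equation*}
 \limsup_{m\to\infty}\frac{\dist_1(S,B)}{b_m}\le\frac12+C\epsilon^{1/q}+C_\epsilon\delta .
\end{equation*}
Let $\delta\to0$, then $\epsilon\to0$.
\end{proof}

\end{document}
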